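# Even–Odd Free Energy of a BCS Superconductor Beyond Mean Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the even-odd free energy difference of the reduced BCS Hamiltonian with $L$ arbitrary levels, with no mean field approximation and with a proved error bound. The relative error is $1/L$ times a power of $\ln L$, uniformly from below the parity crossover temperature to above $T_c$. The answer involves two gaps: the BCS gap, and a second one that survives at all temperatures. At low temperature we obtain a proof of the law $\Delta-k_BT\ln N_{\rm eff}$, both at fixed parity and at fixed particle number. At temperatures comparable to $T_c$, parity-projected BCS theory underestimates the effect by a factor exponential in the volume. For weak coupling, its exponent at $T_c$ is more than three times the true one.

PACS numbers: 74.20.Fg, 05.30.Fk

## I. Introduction

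A small superconducting island distinguishes an even number of electrons from an odd one [1–3]. The free energy cost of the odd electron falls almost linearly with temperature. It becomes unobservable near $T^*=\Delta/\ln N_{\rm eff}$, well below the transition temperature $T_c$. Here $\Delta$ is the gap, $N_{\rm eff}$ counts the states thermally accessible to a quasiparticle, and $k_B=1$.

Jankó, Smith, and Ambegaokar [4] based the theory of this effect on the partition functions

$$
Z_{e/o}=\tfrac12(Z_+\pm Z_-),\qquad Z_\pm={\rm Tr}\,(\pm1)^Ne^{-\beta({\cal H}-\mu N)}. \tag{1.1}
$$

The difference of the two grand potentials is

$$
\delta\Omega\equiv\Omega_o-\Omega_e=T\ln\coth\Gamma,\qquad \Gamma=\tfrac12\ln(Z_+/Z_-). \tag{1.2}
$$

In a mean field approximation they recovered the law $\delta\Omega=\Delta-T\ln N_{\rm eff}$ of Ref. [1]. At higher temperature they found an effect governed by $\prod_{k\sigma}\tanh(\beta E_k/2)$, with the BCS energies $E_k$.

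Projected mean field theory has also been developed in Refs. [5,6]. Fluctuations have been included by combining the static path and random phase approximations with a parity projection [7,8]. That method is evaluated numerically, has no error bound, and becomes unstable at low temperature [8]. Systematic finite-size corrections are known at $T=0$ [9].

Rigorous work on the reduced Hamiltonian establishes the BCS energy or free energy per unit volume [10]. The factor $(-1)^N$ is equivalent to an imaginary Zeeman field, for which the mean field equations are known [11]. Kashima [12] proved the corresponding bulk free energy at small coupling, excluding the field that represents $(-1)^N$ when there is a Fermi surface.

Bulk results cannot determine $\delta\Omega$. Below $T^*$ the two extensive numbers $\ln Z_\pm$ differ by a tiny amount, while near $T_c$ the trace $Z_-$ is an exponentially small remainder of cancelling terms. Moreover, $T^*$ tends to zero as the island grows, so the estimates must be uniform in temperature.

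In this paper we evaluate (1.2) for $L$ levels $\xi_j$ and pairing constant $g$. We prove that

$$
\Gamma=\Gamma_0\,[1+O(\epsilon)],\qquad \Gamma_0=\tfrac12\Big[\max_{r\ge0}\Phi_+(r)-\max_{r\ge0}\Phi_-(r)\Big], \tag{1.3}
$$

where

$$
\Phi_\pm(r)=-\frac{\beta r}{g}+\sum_j\ln\Big(2\cosh\beta\sqrt{\xi_j^2+r}\pm2\Big). \tag{1.4}
$$

The error $\epsilon$, defined in Eq. (2.2), is $O(L^{-1}\ln^9L)$ whenever $\beta=O(\ln L)$, a range containing both $T^*$ and $T_c$. The two maxima lie at different gaps, whereas mean field theory uses one gap in both traces. We also obtain the prefactors of $Z_\pm$, and hence $\delta\Omega$ itself with relative error $O(\epsilon)$.

Section II reduces the traces to finite-dimensional integrals, and Sec. III evaluates them. The even-odd difference and its limiting forms are derived in Sec. IV. Section V treats the isolated island, and Sec. VI discusses the results.

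## II. Representation of the Partition Functions

We measure energies from $\mu$, in units of the cutoff. Up to a constant, ${\cal H}-\mu N$ is

$$
K=K_0-gB^\dagger B,\qquad K_0=\sum_{j=1}^L\xi_j(n_j-1),\qquad B=\sum_jc_{j\downarrow}c_{j\uparrow}. \tag{2.1}
$$

The levels satisfy $|\xi_j|\le1$ and are otherwise arbitrary. The zero temperature gap is defined by $g\sum_j1/(2E_j^0)=1$, with $E_j^0=(\xi_j^2+\Delta^2)^{1/2}$. We assume that $\Delta$ stays between two fixed positive numbers as $L$ grows. We fix an arbitrary $T_0$ and take

$$
L^{-1/15}\le T\le T_0,\qquad \ell=\beta^2+\beta\ln^2L,\qquad \epsilon=\ell^3/L. \tag{2.2}
$$

Lower temperatures are treated in Sec. IV B.

Throughout, $L$ is large. The positive constants $c,C$, and those implied by $O$, depend only on $T_0$ and the bounds on $\Delta$. We write $a\asymp b$ for $cb\le a\le Cb$. Thus $g\asymp1/L$ and $c\ln^2L\le\ell\le CL^{2/15}$.

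A singly occupied level drops out of $K$. Give each such level a total weight $y=-2\cos\theta$, $0\le\theta\le\pi$, in place of its spin degeneracy 2. Denote the weighted trace by ${\rm Tr}_y$, and put $Z(y)={\rm Tr}_y\,e^{-\beta K}$. Then

$$
Z_\pm=Z(\pm2),\qquad \frac{\partial Z}{\partial y}=\sum_jZ^{(j)}(y), \tag{2.3}
$$

where $Z^{(j)}$ refers to the same model with level $j$ deleted.

We now divide $\beta$ into $M$ steps $\tau=\beta/M$, and define

$$
Z_M={\rm Tr}_y\,{\cal T}^M,\qquad {\cal T}(\tau)=e^{-\tau K_0}\sum_n\frac{(g\tau)^n}{n!}B^{\dagger n}B^n. \tag{2.4}
$$

The usual norm bound on the discretization error is too weak here, because of the cancellations in $Z_-$. We use instead interpolation in the step size, an idea familiar from quantum simulation [13].

For complex $\tau$ we have $\|{\cal T}-1\|\le e^{C|\tau|L}-1$. The function ${\rm Tr}_y\exp(\beta\tau^{-1}\ln{\cal T})$ is therefore analytic for $|\tau|\le c/L$ and bounded there by $e^{C\beta L}$. It equals $Z$ at $\tau=0$ and $Z_M$ at $\tau=\beta/M$. On $[0,\tau_0]$, with $\tau_0=\beta L^{-5}$, its Taylor polynomial $q$ of degree $L^2$ reproduces it to within $e^{-L^2}$.

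Every point of this interval lies within $2\tau_0L^{-5}$ of a point $\beta/M$ with

$$
M\ \text{odd},\qquad L^5\le M\le L^{10}. \tag{2.5}
$$

Markov's inequality bounds the derivative of a polynomial of degree $n$ on $[0,\tau_0]$ by $2n^2/\tau_0$ times its maximum modulus. Hence, as in Ref. [14], for any number ${\cal Z}$ the maximum of $|q-{\cal Z}|$ on the interval is at most twice its maximum on the points (2.5). It follows that

$$
|Z-{\cal Z}|\le2\max_M|Z_M-{\cal Z}|+3e^{-L^2}. \tag{2.6}
$$

It suffices to study $Z_M$ in the range (2.5), where $\ln M\asymp\ln L$.

The sum in (2.4) is the average of $e^{\tau\phi B^\dagger}e^{\tau\bar\phi B}$ over a complex Gaussian $\phi$ of variance $g/\tau$. With one independent $\phi_m$ for each step, the trace factorizes:

$$
Z_M=\Big\langle\prod_jW_j\Big\rangle,\qquad W_j=y+{\rm tr}\,U_j,\qquad U_j=\prod_me^{-\tau\xi_j\sigma_z}(1+\tau\phi_m\sigma_+)(1+\tau\bar\phi_m\sigma_-). \tag{2.7}
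$$

Let $(J\psi)_m=\psi_{m+1}$, with $\psi_{m+M}=e^{i\theta}\psi_m$. Then

$$
W_j=\tau^{2M}e^{-\beta\xi_j}\det D_j,\qquad
D_j=\begin{pmatrix}a&-\phi\\ \bar\phi&a^\dagger\end{pmatrix},\qquad a=\frac{e^{\tau\xi_j}J-1}{\tau}. \tag{2.8}
$$

Indeed, $D_j(\psi,\chi)=0$ is the recursion that propagates $(\psi_m,e^{\tau\xi_j}\chi_{m-1})$ by the $m$th factor of $U_j$. Eliminating one step at a time gives $\det(e^{i\theta}-U_j)=-e^{i\theta}W_j$ times a factor independent of $\phi$. This factor is fixed by setting $\phi=0$.

The eigenvalues of $a$ are $a_\omega=(e^{\tau(\xi_j+i\omega)}-1)/\tau$, with $\omega\in(\theta+2\pi\mathbb Z)T$. We expand $\phi_m=\sum_\nu\eta_\nu e^{i\nu m\tau}$, with $\nu\in2\pi T\mathbb Z$. These frequencies are taken modulo $2\pi/\tau$, with representatives in $[-\pi/\tau,\pi/\tau]$.

The $\eta_\nu$ are independent Gaussians of variance $gT$. The overall phase of $\phi$ is immaterial, so we set $\eta_0=\sqrt r$ and obtain

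$$
Z_M=\frac\beta g\int_0^\infty dr\,e^{-\beta r/g}\Big\langle\prod_jW_j\Big\rangle_\eta, \tag{2.9}
$$

where the average is over the modes $\nu\ne0$.

## III. Integration over the Pairing Field

### A. The gap equations

For a static field and $\tau\to0$, $W_j$ becomes $f_j=2\cosh\beta E_j+y$, with $E_j=(\xi_j^2+r)^{1/2}$. Define

$$
\Phi(r)=-\frac{\beta r}g+\sum_j\ln f_j,\qquad t_j=\frac{2\sinh\beta E_j}{f_j}. \tag{3.1}
$$

Summing over all $\omega\in(\theta+2\pi\mathbb Z)T$, we have $\partial_r\ln f_j=\beta t_j/2E_j=\sum_\omega(\omega^2+E_j^2)^{-1}$. Thus $\Phi$ is strictly concave. Its maximum $\Phi_*$ is reached at a unique point $r_*$, where

$$
g\sum_j\frac{t_j}{2E_j}\le1,\qquad\text{with equality if } r_*>0. \tag{3.2}
$$

For $y=2$ we have $t_j=\tanh(\beta E_j/2)$, and $r_*\equiv r_+$ is the square of the BCS gap. For $y=-2$ we have $t_j=\coth(\beta E_j/2)$, and $r_*\equiv r_-$ increases with temperature.

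With $z=\beta E_j/2$,

$$
t_j=\frac{\sinh z\cosh z}{\sinh^2z+\sin^2(\theta/2)}\ge\frac{\sinh z}{[\sinh^2z+\sin^2(\theta/2)]^{1/2}}\ge\frac{E_j}{(E_j^2+\theta^2T^2)^{1/2}}.
$$

Also $t_j\le\coth z\le1+1/z$. Inserting these bounds in (3.2) gives

$$
\Delta^2-\theta^2T^2\le r_*\le C. \tag{3.3}
$$

Let $I$ be the set of $r\ge0$ with $|r-r_*|\le c_1T^2$, where $c_1$ is a small constant. Since $|\omega|\ge\theta T$, Eq. (3.3) shows that on $I$

$$
\omega^2+E_j^2\asymp|a_\omega|^2+r\asymp1+\omega^2,\qquad -\Phi''\asymp\beta L. \tag{3.4}
$$

Each derivative of $\Phi$ is $O(\beta L)$ there.

At finite $\tau$, a static field gives $W_j=2\cosh\beta E_j'+y$, where

$$
2\cosh\tau E_j'=2\cosh\tau\xi_j+\tau^2re^{-\tau\xi_j}.
$$

Thus $E_j'^2=E_j^2+O(\tau)$. On $I$, the corresponding function $\Phi_M$ and its derivative differ from $\Phi$ and $\Phi'$ by $O(\beta L\tau)=O(L^{-3})$.

### B. A bound valid for every field

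For an $n\times n$ matrix ${\cal M}$, the inequality $\ln x\le x-1$ applied to the squared singular values gives

$$
\ln|\det{\cal M}|\le\tfrac12\big(\|{\cal M}\|_2^2-n\big), \tag{3.5}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Lehmann [15] used the related Hadamard inequality to show that the BCS configuration dominates the ordinary pairing integral.

Choose $s\in I$ and put $p_\omega=(|a_\omega|^2+s)^{-1/2}$. The level index on $a$ and $p$ is understood. Let $P$ act as $p_\omega^{1/2}$ in both blocks of $D_j$. Applying (3.5) to $PD_jP$ gives

$$
\ln|\det D_j|\le\sum_\omega\Big[\ln(|a_\omega|^2+s)+(r-s)p_\omega^2+\sum_{\nu\ne0}|\eta_\nu|^2p_\omega p_{\omega+\nu}\Big].
$$

Summing over the levels, we obtain for every $r$ and $\eta$

$$
e^{-\beta r/g}\prod_j|W_j|\le\exp\big[\Phi_M(s)+(r-s)\Phi_M'(s)+Q_+\big], \tag{3.6}
$$

where

$$
Q_+=\frac\beta g\sum_{\nu\neq0}\kappa_\nu|\eta_\nu|^2,\qquad \kappa_\nu=\kappa_{-\nu}=gT\sum_{j,\omega}p_\omega p_{\omega+\nu}.
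$$

We need two estimates of $\kappa_\nu$. First, (3.4) gives

$$
T\sum_\omega p_\omega p_{\omega+\nu}\le Cb_\nu,\qquad b_\nu=\frac{\ln(2+|\nu|)}{1+|\nu|},
$$

so that $\kappa_\nu\le Cb_\nu$. Second,

$$
\kappa_0-\kappa_\nu=\tfrac12gT\sum_{j,\omega}(p_\omega-p_{\omega+\nu})^2\ge c\min(1,\nu^2). \tag{3.7}
$$

To see the inequality, take $\nu>0$ and keep only $1\le\omega\le2+2\pi T_0$. There are at least $c\beta$ such frequencies, and each has $p_\omega-p_{\omega+\nu}\ge c\min(1,\nu)$.

By (3.2) and (3.4), $\kappa_0\le1+Cc_1T^2+O(\tau)$. Since $|\nu|\ge2\pi T$ for $\nu\neq0$, a sufficiently small $c_1$ ensures

$$
1-\kappa_\nu\ge c\min(1,\nu^2),\qquad\sum_{\nu\ne0}\frac{b_\nu}{1-\kappa_\nu}\le C\ell. \tag{3.8}
$$

In particular, $\langle e^{Q_+}\rangle_\eta=\prod_{\nu\ne0}(1-\kappa_\nu)^{-1}\le e^{C\ell}$.

For $r$ outside $I$, take $s$ to be the nearer end of $I$. Then $\Phi_M(s)\le\Phi_*-cLT^3$, and $(r-s)\Phi_M'(s)\le-cLT|r-s|$. The contribution of all such $r$ to (2.9) is at most

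$$
C\beta^2\exp(\Phi_*+C\ell-cLT^3)\le\exp(\Phi_*-cL^{4/5}). \tag{3.9}
$$

### C. Fluctuations about a static field

For $r\in I$, take $s=r$ and write $D_j=D_j^0+V$, where $D_j^0$ is the static part. The matrix $PD_j^0P$ is unitary. The ratio of $W_j$ to its static value is $\det(1+A_j)$, with

$$
A_j=(PD_j^0P)^{-1}PVP,\qquad{\rm tr}\,A_j=0.
$$

We separate the quadratic term by writing

$$
\prod_j\det(1+A_j)=e^QG,\qquad Q=-\tfrac12\sum_j{\rm tr}\,A_j^2. \tag{3.10}
$$

The weight $e^Q$ is complex, and its modulus may have a much larger average than $e^Q$ itself. It is therefore not enough to show that $G$ is usually close to 1. We approximate $G$ by a polynomial of high degree, whose average can be bounded without discarding the phase of $e^Q$.

Regard $\eta_\nu$ and $\bar\eta_\nu$ for the moment as independent complex variables. Then

$$
\|A_j\|_2^2=\sum_{\nu\ne0}(|\eta_\nu|^2+|\bar\eta_\nu|^2)\sum_\omega p_\omega p_{\omega+\nu}
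\le C\beta\sum_{\nu\ne0}b_\nu(|\eta_\nu|^2+|\bar\eta_\nu|^2)\equiv L^{-2/3}x^2, \tag{3.11}
$$

which defines a norm $x$. Since $|{\rm tr}\,A^k|\le\|A\|_2^k$ for $k\ge2$, the series for $\ln G$ gives $|G|\le2$ when $x\le1$.

The function $G$ is entire. By Cauchy's inequality, its homogeneous parts $G_k$ obey

$$
|G_k|\le2x^k\quad\text{for all }x. \tag{3.12}
$$

In addition, $G_0=1$, $G_1=G_2=0$, and $|G_4|=\frac14|\sum_j{\rm tr}\,A_j^4|\le L^{-1/3}x^4$.

For physical fields, $|Q|\le Q_+$ by (3.11), and $|e^QG|\le e^{Q_+}$ by (3.5). Consequently

$$
\Big|e^Q\Big(G-\sum_{k<n}G_k\Big)\Big|\le5\,e^{Q_+}(2x)^n. \tag{3.13}
$$

For $x\le\frac12$ this follows by summing (3.12) over $k\ge n$. For $x>\frac12$ it follows by bounding the two terms separately.

Consider any centered Gaussian distribution in which $\eta_\nu$ and $\bar\eta_\nu$ have variance at most $gT/(1-\kappa_\nu)$. Equation (3.8) gives $\langle x^2\rangle\le C\ell L^{-1/3}$. Minkowski's inequality then gives

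$$
\langle x^k\rangle\le(Ck\ell L^{-1/3})^{k/2},\qquad k\ge2. \tag{3.14}
$$

The distribution tilted by $e^{Q_+}$ is of this kind. Choose $n=\lceil\ell\rceil$, so that $n\ell L^{-1/3}\le CL^{-1/15}$. The average of (3.13) is then at most $(CL^{-1/30})^\ell$.

To average the polynomial we need $Q$ explicitly. Put $v_\nu=(\eta_\nu,\bar\eta_{-\nu})^T$ and $\bar v_\nu=(\bar\eta_\nu,\eta_{-\nu})$. Inverting $D_j^0$ at each frequency gives

$$
Q=\frac\beta g\sum_{\nu>0}\bar v_\nu\Pi_\nu v_\nu,\qquad
\Pi_\nu=\begin{pmatrix}X_\nu&-Y_\nu\\-Y_\nu&\bar X_\nu\end{pmatrix}, \tag{3.15}
$$

with

$$
X_\nu=gT\sum_{j,\omega}\bar a_{\omega+\nu}a_\omega\,p_\omega^2p_{\omega+\nu}^2,\qquad
Y_\nu=gTr\sum_{j,\omega}p_\omega^2p_{\omega+\nu}^2.
$$

The bound $|Q|\le\frac12\sum_j\|A_j\|_2^2$ holds for independent $v$ and $\bar v$, so $\|\Pi_\nu\|\le\kappa_\nu$. For any polynomial $F$,

$$
\langle e^QF(v,\bar v)\rangle_\eta={\cal R}_M\big\langle F\big((1-\Pi)^{-1/2}v,\ \bar v(1-\Pi)^{-1/2}\big)\big\rangle_\eta, \tag{3.16}
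$$

where ${\cal R}_M=\prod_{\nu>0}\det(1-\Pi_\nu)^{-1}$. Indeed, both sides are given by Wick's theorem with covariance $gT(1-\Pi)^{-1}$.

The binomial series gives $\|(1-\Pi_\nu)^{-1/2}\|\le(1-\kappa_\nu)^{-1/2}$, so (3.14) applies to the arguments on the right of (3.16). The terms $G_k$ with odd $k$ average to zero. The term $k=4$ contributes $O(\ell^2/L)$. For even $k$ with $6\le k<n$, the bounds decrease geometrically from $O(\ell^3/L)$. Hence

$$
\Big\langle\prod_j\det(1+A_j)\Big\rangle_\eta={\cal R}_M\,[1+O(\epsilon)]+O\big((CL^{-1/30})^\ell\big). \tag{3.17}
$$

### D. Removal of the time step

Put $\hat\nu=(2/\tau)\sin(\nu\tau/2)$ and $\tilde E=\tau^{-1}\sinh\tau E'$, and let $t'$ be $t$ evaluated at $E'$. For each level and $\nu\ne0$, partial fractions give

$$
T\sum_\omega p_\omega^2=\frac{e^{-\tau\xi}\,t'}{2\tilde E},\qquad
T\sum_\omega p_\omega^2p_{\omega+\nu}^2=\frac{e^{-2\tau\xi}\,t'\cosh\tau E'}{\tilde E(4\tilde E^2+\hat\nu^2)}.
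$$

We combine these sums with the identity

$$
{\rm Re}\,\bar a_{\omega+\nu}a_\omega=\tfrac12(p_\omega^{-2}+p_{\omega+\nu}^{-2})-r-\tfrac12e^{2\tau\xi}\hat\nu^2.
$$

Up to errors $O(\tau^2+\tau/(1+\nu^2))$, the result is

$$
{\rm Re}\,X_\nu=g\sum_j(2E_j^2-r)S_j-\tau h,\qquad Y_\nu=gr\sum_jS_j,
$$

where

$$
S_j=\frac{t_j}{E_j(4E_j^2+\nu^2)},\qquad h=g\sum_j\frac{\xi_jt_j}{2E_j}. \tag{3.18}
$$

For $|\omega|\le3\pi/2\tau$ we also have $a_\omega p_\omega^2=(\xi+i\omega)/(\omega^2+E^2)+O(\tau)$. Summing over a period centered at $-\nu/2$ gives ${\rm Im}\,X_\nu=-g\nu\sum_j\xi_jS_j+O(\tau\ln L)$. Therefore

$$
\det(1-\Pi_\nu)={\cal D}_\nu+2\tau h+O\Big(\frac{\tau\ln^2L}{1+\nu}\Big), \tag{3.19}
$$

with

$$
{\cal D}_\nu=\Big(1-2g\sum_j\xi_j^2S_j\Big)\Big(1-2g\sum_jE_j^2S_j\Big)+\Big(g\nu\sum_j\xi_jS_j\Big)^2. \tag{3.20}
$$

By (3.4), $S_j\asymp(1+\nu^2)^{-1}$, and its derivatives in $r$ obey the same upper bound. The second factor in (3.20) equals $1-g\sum_jt_j/2E_j+\frac12g\nu^2\sum_jS_j$, which is at least $c\min(1,\nu^2)$. The first factor exceeds it by $2gr\sum_jS_j$, and so is at least $c$ by (3.3). Thus

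$$
{\cal D}_\nu\ge c\min(1,\nu^2),\qquad {\cal D}_\nu-1,\ \partial_r{\cal D}_\nu,\ \partial_r^2{\cal D}_\nu=O\big((1+\nu^2)^{-1}\big). \tag{3.21}
$$

Multiplying (3.19) over the $(M-1)/2$ positive frequencies gives ${\cal R}_M={\cal R}\,[1+O(L^{-4})]$, where

$$
{\cal R}(r)=e^{-\beta h}\prod_{m=1}^\infty{\cal D}_{2\pi mT}^{-1}. \tag{3.22}
$$

By (3.21), $|\ln{\cal R}|\le C\beta$. The terms (3.9), the last term of (3.17), and the last term of (2.6) are therefore negligible. We conclude that, uniformly for $-2\le y\le2$,

$$
Z(y)={\cal Z}(y)\,[1+O(\epsilon)],\qquad {\cal Z}(y)=\frac\beta g\int_Idr\,e^{\Phi(r)}{\cal R}(r). \tag{3.23}
$$

This includes the critical region around $T_c$.

The determinant (3.20) has the random phase form of Ref. [8], where it is evaluated with projected occupation numbers. Equation (3.23) shows that it should be evaluated separately for $Z_+$ and $Z_-$. The values of $r$ at which that approximation becomes unstable lie outside $I$, and their true contribution is bounded by (3.9).

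When $r_*$ is bounded away from zero, Laplace's method gives

$$
Z(y)=\frac\beta g\Big(\frac{2\pi}{|\Phi''(r_*)|}\Big)^{1/2}e^{\Phi_*}\,{\cal R}(r_*)\,[1+O(\epsilon)]. \tag{3.24}
$$

Indeed, the peak has variance $O(1/\beta L)$, and the first two derivatives of $\ln{\cal R}$ are $O(\beta^2)$ and $O(\beta^4)$. The correction is thus $O(\beta^3/L)$. By (3.3), this form holds for $Z_-$ throughout (2.2), and for every $y$ when $T\le T_1\equiv\Delta/2\pi$.

## IV. Thermodynamic Properties

### A. The even-odd difference

Equation (3.23) immediately gives

$$
\Gamma=\tfrac12\ln\frac{{\cal Z}(2)}{{\cal Z}(-2)}+O(\epsilon). \tag{4.1}
$$

Below $T^*$, however, $\Gamma$ can be much smaller than $\epsilon$. To obtain a relative estimate we use (2.3) in the form

$$
\Gamma=\frac12\int_{-2}^2dy\sum_j\frac{Z^{(j)}(y)}{Z(y)}. \tag{4.2}
$$

Let $T\le T_1$. Since the levels were arbitrary, (3.24) applies to $Z^{(j)}$ as well as to $Z$. Deleting level $j$ replaces $\Phi$ by $\Phi-\ln f_j$. By (3.4), this moves $r_*$ by $O(1/L)$ and changes the maximum by $-\ln f_j(r_*)+O(\beta/L)$. It changes $\ln|\Phi''|$ by $O(1/L)$.

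The deletion also changes ${\cal D}_\nu$ by $O(L^{-1}(1+\nu^2)^{-1})$, and hence $\ln{\cal R}$ by $O(\beta^2/L)$. Therefore

$$
\frac{Z^{(j)}}{Z}=\frac{1+O(\epsilon)}{f_j(r_*)}. \tag{4.3}
$$

All these terms are positive, and $d\Phi_*/dy=\sum_j1/f_j(r_*)$. Integration over $y$ proves Eq. (1.3) for $T\le T_1$.

For $T>T_1$, the same formula for $d\Phi_*/dy$ gives $\Gamma_0\ge cL$, while $\ln{\cal Z}-\Phi_*=O(\ln L)$. Equation (1.3) then follows from (4.1).

These results determine $\delta\Omega$ throughout the range (2.2):

$$
\delta\Omega=[1+O(\epsilon)]\times
\begin{cases}
T\ln\coth\Gamma_0, & \Gamma_0\le1,\\[6pt]
T\ln\dfrac{{\cal Z}(2)+{\cal Z}(-2)}{{\cal Z}(2)-{\cal Z}(-2)}, & \Gamma_0\ge1.
\end{cases} \tag{4.4}
$$

The first line uses (1.3) and $|d\ln\coth\Gamma/d\ln\Gamma|\le1$. The second uses (4.1) and the fact that $\ln\ln\coth\Gamma$ has a bounded derivative for $\Gamma\ge\frac12$.

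### B. Low temperatures

Define $N_{\rm eff}$ through the mean number of free quasiparticles,

$$
\bar n=2\sum_je^{-\beta E_j^0}\equiv N_{\rm eff}\,e^{-\beta\Delta}.
$$

For $T\le T_1$, Eq. (3.3) gives $|t_j-1|\le Ce^{-\beta E_j^0}$ at $r=r_*$. The gap equation then gives

$$
|r_*-\Delta^2|\le C\bar n/L\le Ce^{-\beta\Delta}. \tag{4.5}
$$

Thus $\ln f_j=\beta E_j^0+O(\beta e^{-\beta\Delta})$, and $\ln(\Gamma_0/\bar n)=O(\beta e^{-\beta\Delta})$. It follows that

$$
\delta\Omega=T\ln\coth\big(N_{\rm eff}\,e^{-\beta\Delta}\big)+O\big(T\epsilon+e^{-\beta\Delta}\big). \tag{4.6}
$$

For $\bar n\le1$ the main term is $\Delta-T\ln N_{\rm eff}+O(T\bar n^2)$. This proves the law of Refs. [1,4] for the interacting Hamiltonian.

For levels with uniform spacing $d$, one has $N_{\rm eff}\simeq2\sqrt{2\pi T\Delta}/d$. The error in (4.6) is then $O(d\ln^8L)$ from any fixed fraction of $T^*$ up to the crossover $\bar n\simeq1$.

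A weaker estimate covers $0\le T\le T_2\equiv L^{-1/15}$. At $T=T_2$ and $T=2T_2$, the quantities $t_j-1$ are smaller than any power of $1/L$, and $|\partial_\nu\ln{\cal D}_\nu|\le C/[\nu(1+\nu^2)]$. The frequency sum in $T\ln{\cal R}$ then equals its integral up to $O(T\ln L)$. By (3.24) and (4.6), each of $\Omega_e$ and $\Omega_o$ changes by $O(T_2\ln L)$ between these two temperatures.

Each is a concave, decreasing function of $T$, so it changes by no more than this between $0$ and $T_2$. Hence (4.6) holds down to $T=0$, with the error replaced by $O(L^{-1/15}\ln L)$ below $T_2$.

### C. Temperatures comparable to $T_c$

At a fixed temperature, $\Gamma$ is of order $L$ and $\delta\Omega\simeq2Te^{-2\Gamma}$. The mean field product of Ref. [4] is

$$
\prod_{j,\sigma}\tanh\frac{\beta E_j}{2}\,\Big|_{r=r_+}=\exp[\Phi_-(r_+)-\Phi_+(r_+)].
$$

By (1.3), the true exponent contains $\Phi_-(r_-)$ in place of $\Phi_-(r_+)$. Now $r_+<\Delta^2<r_-$, and both $\Phi_-'(\Delta^2)$ and the curvature of $\Phi_-$ on $[\Delta^2,r_-]$ are of order $L$. Therefore

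$$
\Phi_-(r_-)-\Phi_-(r_+)\ge c(T)\,L,\qquad c(T)>0. \tag{4.7}
$$

At every fixed positive temperature, the mean field result is too small by a factor exponential in the volume.

The discrepancy has a universal form for equally spaced levels and $T\ge T_c$. We first let $d\to0$ at fixed $\lambda=g/d$, and then let $\lambda\to0$ at fixed $T/T_c$. In this limit $r_+=0$, and the mean field value of $2\Gamma$ is the free electron value

$$
\frac1d\int d\xi\,\ln\coth^2\frac{\beta\xi}2=\frac{\pi^2T}d.
$$

To find the dependence of $\Phi_-$ on $r$, we sum

$$
\int d\xi\,\ln\Big(1+\frac r{\omega^2+\xi^2}\Big)=2\pi\big(\sqrt{\omega^2+r}-|\omega|\big)
$$

over $\omega=2\pi nT$. The cutoff is eliminated by the equation for $T_c$, which reads $1/\lambda=\ln(T/T_c)+\sum_{n\ge0}(n+\frac12)^{-1}$. With the same cutoff, this last sum exceeds $\sum_{n\ge1}n^{-1}$ by $2\ln2$. Setting $u=\sqrt r/2\pi T$ and $\Lambda=\ln(4T/T_c)$, we obtain

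$$
\frac{2\Gamma d}{\pi^2T}\to1-4\max_{u\ge0}\Big[u-\Lambda u^2+2\sum_{n\ge1}\Big(\sqrt{n^2+u^2}-n-\frac{u^2}{2n}\Big)\Big]. \tag{4.8}
$$

Each term of the sum lies between $-u^4/8n^3$ and $0$. Using $u=1/2\Lambda$ as a trial value, we find

$$
1-\frac1\Lambda\le\lim\frac{2\Gamma d}{\pi^2T}\le1-\frac1\Lambda+\frac{\zeta(3)}{16\Lambda^4}. \tag{4.9}
$$

At $T=T_c$ the limit lies between $0.27$ and $0.30$, whereas mean field theory gives 1. The free electron value is approached only logarithmically as the temperature rises.

## V. Fixed Particle Number

An isolated island is described by the canonical free energies $F_N$. We treat the regime of the experiments, $\bar n=O(1)$, within the range (2.2). We choose $\mu$ so that $\sum_j(1-\xi_j/E_j^0)=N+O(1)$. The constants may now depend on these two bounds.

Here $T\le T_1$, and $r_*=\Delta^2+O(1/L)$ by (4.5). On $I$, a change of $\theta$ changes the $k$th derivative of $\Phi$ by only $O(\beta^k)$.

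Let $Z_N(y)$ be the part of $Z(y)$ with $N$ electrons. Let $Z(y;\gamma)$ be the trace with every $\xi_j$ replaced by $\xi_j+i\gamma$. For even $N$,

$$
Z_N(y)=\frac\beta{2\pi}\int_{|\gamma|\le\pi T/2}d\gamma\;e^{i\beta\gamma(N-L)}\,[Z(y;\gamma)+Z(-y;\gamma)]. \tag{5.1}
$$

This identity also holds at finite $M$, and the argument for (2.6) applies to $Z_N$. The diagonal blocks of $D_j$ now have eigenvalues $a_{\omega+\gamma}$ and $\bar a_{\omega-\gamma}$.

We repeat Sec. III B with $P={\rm diag}(p_{\omega+\gamma}^{1/2},p_{\omega-\gamma}^{1/2})$. The function $\Phi_M$ is replaced by its average over the two angles $\theta\pm\beta\gamma$. In (3.7), $\nu$ is replaced by $\nu+2\gamma$.

For $\nu\ne0$ we have $|\nu+2\gamma|\ge|\nu|/2$, so (3.8) persists. For the static mode, (3.7) supplies an additional factor $e^{-c\beta L\gamma^2r}$ in (3.6). Thus $r\notin I$ remains negligible. So does the region $\beta L\gamma^2>C_1\ell$, if $C_1$ is large enough.

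In the remaining region $|\gamma|\ll T^2$. With the original $P$, the matrix $PD_j^0P$ is unitary up to $O(\gamma)$. Sections III C and III D therefore apply with $\kappa_\nu$ multiplied by $1+O(\gamma)$, which preserves (3.8), and with the explicit formulas continued analytically in $\xi_j$. The integrand is $e^\Phi{\cal R}\,[1+O(\epsilon)]$, evaluated at $\xi_j+i\gamma$.

It remains to integrate over $r$ and $\gamma$. Write $\partial=\sum_j\partial/\partial\xi_j$. By the choice of $\mu$, the term linear in $\gamma$ in the exponent is $O(\beta\gamma)$. The quadratic terms are

$$
\tfrac12\Phi''(r-r_*)^2+i\gamma(r-r_*)\,\partial\Phi'-\tfrac12\gamma^2\partial^2\Phi.
$$

Both $-\Phi''$ and $\partial^2\Phi$ are of order $\beta L$ throughout $I$. Laplace's method applies with the same error as in (3.24), and gives

$$
Z_N(y)=\frac{Z(y)+Z(-y)}{\sqrt{2\pi}\,\sigma}\,[1+O(\epsilon)],\qquad N\text{ even}, \tag{5.2}
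$$

where

$$
\sigma^2=T\Big[\Delta^2\sum_j(E_j^0)^{-3}+\frac{\big(\sum_j\xi_j(E_j^0)^{-3}\big)^2}{\sum_j(E_j^0)^{-3}}\Big].
$$

For odd $N$ we have $Z_N(0)=0$ and $\partial_yZ_N=\sum_jZ_{N-1}^{(j)}$. Deleting a level changes $\sigma$ by a relative amount $O(1/L)$. We apply (5.2) to each term and integrate from $y=0$ to $y=2$ using (2.3). The result is

$$
Z_N(2)=\frac{Z_+-Z_-}{\sqrt{2\pi}\,\sigma}\,[1+O(\epsilon)],\qquad N\text{ odd}. \tag{5.3}
$$

Since $Z_N(2)\propto e^{-\beta(F_N-\mu N)}$, Eqs. (5.2) and (5.3) give, for even $N$,

$$
F_{N+1}-F_N-\mu=\delta\Omega+O(T\epsilon). \tag{5.4}
$$

Together with (4.6), this establishes the canonical formula that Ref. [4] reached by a Gaussian approximation.

## VI. Conclusions

We have determined the even-odd free energy difference of the reduced BCS model, Eq. (4.4), for arbitrary levels and any fixed gap. The relative error is $O(L^{-1}\ln^9L)$ through both the parity crossover and the superconducting transition. At low temperature the result justifies the quasiparticle formula used to interpret the experiments, for an isolated island as well as for the parity-restricted ensemble.

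At higher temperature the two traces in (1.1) are dominated by different pairing fields. The second gap, $\sqrt{r_-}$, is not a gap in the excitation spectrum. It is the amplitude of the rare pairing fluctuations that determine $\langle(-1)^N\rangle$. These fluctuations are present above $T_c$, where they change the exponent according to (4.8), although the effect remains exponentially small in the volume.

The error bounds are asymptotic. We have not evaluated their constants, which depend on the ratio of the gap to the cutoff, and the power of the logarithm is probably not optimal. The canonical result is limited to $\bar n=O(1)$. Level-dependent interactions and the response functions considered in Ref. [4] have not been treated.
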